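\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pa}{par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\TT{\mathbb{T}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\ep{\varepsilon}
\def\p{\partial}
\def\mm{\mathfrak{m}}
\def\gp{\mathfrak{g}}
\def\Tr{\mathsf{T}}
\def\one{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp nonuniqueness with almost Lipschitz fields]{Sharp nonuniqueness in $L^1_tL^p$ for the transport equation with almost Lipschitz Sobolev fields}
\author{Claude}
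\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transport equation on $\TT^d$, $d\ge2$, for divergence-free vector fields that lie in $L^1_tW^{1,q}$ for every $q<\infty$ and have a modulus of continuity $\omega$ uniformly in time. For each $p>1$, we show that weak solutions can be nonunique in $L^1_tL^p$ if and only if $\omega(h)/h$ grows faster than every power of $|\log h|$. In particular, the nonuniqueness theorem of Cheskidov and Luo holds with no relation between $p$ and $q$, and for a vector field that is smooth in time with values in $C^\alpha$ for all $\alpha<1$. We also prove that, for vector fields in $L^1_tW^{1,q}\cap L^r_tC^\alpha$, uniqueness in $L^s_tC^\beta$ holds exactly when $s\beta\ge r'(1-\alpha)$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{eq:TE}
\p_t\rho+u\cdot\nabla\rho=0,\qquad \rho|_{t=0}=\rho_0,
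\end{equation}
on $[0,T]\times\TT^d$, where the given vector field $u$ satisfies $\D u=0$. A weak solution is a function $\rho$ with $\rho,\rho u\in L^1_{t,x}$ such that
\begin{equation}\label{eq:weak}
\int_{\TT^d}\rho_0\varphi(0)\,dx+\int_0^T\!\!\int_{\TT^d}\rho(\p_t\varphi+u\cdot\nabla\varphi)\,dx\,dt=0\quad\text{for all }\varphi\in C_c^\infty([0,T)\times\TT^d).
\end{equation}
Uniqueness holds in a linear class of densities if zero is the only weak solution in that class with $\rho_0=0$.

For $u\in L^1_tW^{1,q}$ and $\frac1p+\frac1q\le1$, DiPerna and Lions \cite{DL} proved uniqueness in $L^\infty_tL^p$. Our starting point is the following result on densities that are only integrable in time.

\begin{theorem}[Cheskidov--Luo \cite{CL1}]\label{thm:CL}
Let $d\ge3$, $p>1$, $q\ge1$ and $\frac1p+\frac1q>1$. Then uniqueness in $L^1_tL^p$ fails for some divergence-free $u\in L^1_tW^{1,q}\cap L^\infty_tL^{p'}$.
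\end{theorem}

The bound on $u$ that is uniform in time makes $\rho u$ integrable for every density in the class. We ask how far the two bounds on $u$ can be strengthened together. By a \emph{modulus} we mean a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

\begin{theorem}\label{thm:modulus}
Let $d\ge2$, $1<p\le\infty$, and let $\omega$ be a modulus. Uniqueness in $L^1_tL^p$ fails for some divergence-free
\[
u\in L^\infty_tC^\omega\cap\bigcap_{q<\infty}L^1_tW^{1,q}
\]
if and only if
\begin{equation}\label{eq:omega}
\lim_{h\to0}\frac{\omega(h)}{h|\log h|^\gamma}=\infty\quad\text{for every }\gamma>0.
\end{equation}
Under \eqref{eq:omega} one can take $u\in C^\infty_tC^\omega$, with uniqueness failing in $\bigcap_{s<\infty}L^s_tL^\infty$.
\end{theorem}

For example, $\omega(h)=h\exp\sqrt{|\log h|}$ near $0$ gives a single vector field in $C^\infty_tC^\alpha\cap L^1_tW^{1,q}$ for all $\alpha<1$ and $q<\infty$. We also find the exact trade-off between the regularity of the vector field and that of the density.

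\begin{theorem}\label{thm:holder}
Let $d\ge2$, $q,s\in[1,\infty)$, $r\in[1,\infty]$, $\alpha\in[0,1)$ and $\beta\ge0$. Uniqueness in $L^s_tC^\beta$ holds for every divergence-free $u\in L^1_tW^{1,q}\cap L^r_tC^\alpha$ if and only if
\begin{equation}\label{eq:threshold}
s\beta\ge r'(1-\alpha).
\end{equation}
\end{theorem}

The time exponents of Theorem \ref{thm:CL} are $r=\infty$ and $s=1$, for which \eqref{eq:threshold} reads $\alpha+\beta\ge1$. For $r=1$ we have $r'=\infty$, and \eqref{eq:threshold} never holds.

\subsection{Background and main results}

The first nonuniqueness results for divergence-free Sobolev fields were obtained by convex integration, by Modena and Sz\'ekelyhidi \cite{MS} and Modena and Sattig \cite{MSa}. The results closest to ours are the following.

\begin{enumerate}
\item \emph{Densities bounded in time.} For $u\in L^1_tW^{1,q}$, uniqueness in $L^\infty_tL^p$ holds if $\frac1q+\frac{d-1}{dp}\le1$ and $(p,q)\ne(1,d)$. This was proved by Huysmans \cite{Huy} and by Colombo and Sorella \cite{CS}, after work on nonnegative solutions in \cite{BCD}. Uniqueness can fail if $\frac1q+\frac{d-1}{dp}>1$, by Bru\`e, Colombo and Kumar \cite{BCK}. So the conjecture in \cite{CL1} that Theorem \ref{thm:CL} extends to $L^\infty_tL^p$ is false.

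\item \emph{Densities unbounded in time.} Cheskidov and Luo \cite{CL2} obtained nonuniqueness in $L^s_tC^k$ for all finite $s,k$, with $u\in L^1_tW^{1,q}$ for all $q<\infty$ and $d\ge2$. This covers the case $r=1$ of Theorem \ref{thm:holder}. The uniform bound on $u$ is given up there; indeed, by Theorem \ref{thm:holder} their vector field is in no space $L^r_tL^\infty$ with $r>1$. For Sobolev norms with higher time integrability, see Wu \cite{Wu} and \cite{Huy}.

\item \emph{Fields without Sobolev regularity.} Here the relevant condition on $\omega$ is Osgood's, $\int_0dh/\omega(h)=\infty$. It gives uniqueness \cite{AB}, and it is sharp \cite{CK,LLT}; see also \cite{DF}. In H\"older classes there are examples based on mixing \cite{DEIJ,CCS,HR}, and for $s=2r'$ equality in \eqref{eq:threshold} is the Obukhov--Corrsin relation $\alpha+2\beta=1$. These H\"older examples have bounded densities, so by \cite{DL} their mechanism is not available in $L^1_tW^{1,1}$.
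\end{enumerate}

Theorem \ref{thm:modulus} shows that Osgood's condition is no longer the threshold under the Sobolev bounds of \cite{CL2}: every power of the logarithm gives uniqueness. Our counterexamples have the same flexibility as those of \cite[Theorem 1.4]{CL1}.

\begin{theorem}\label{thm:flex}
Let $d\ge2$, $s\in[1,\infty)$ and $\ep>0$. Let $\widetilde\rho\in C^\infty([0,T]\times\TT^d)$ have spatial mean independent of time. Fix either
\begin{itemize}
\item[(A)] a modulus $\omega$ satisfying \eqref{eq:omega}, and put $Y=L^\infty$; or
\item[(B)] $r\in[1,\infty]$, $\alpha\in[0,1)$ and $\beta\ge0$ with $s\beta<r'(1-\alpha)$, and put $Y=C^\beta$.
\end{itemize}
Then there are a divergence-free $u$ and a weak solution $\rho$ of \eqref{eq:TE} with $\rho_0=\widetilde\rho(0)$ such that:
\begin{enumerate}
\item $u\in L^1_tW^{1,q}$ for all $q<\infty$, and $\rho u\in L^1_tL^\infty$.
\item $\|\rho-\widetilde\rho\|_{L^s_tY}\le\ep$.
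\item $\rho$ is continuous in time with values in distributions, $\rho(T)=\widetilde\rho(T)$, and $\supp_t\rho\cup\supp_tu\subset\supp_t\widetilde\rho$.
\item In case \textup{(A)}, $u\in C^\infty_tC^\omega$ and $\rho\in L^{s_1}_tL^\infty$ for all $s_1<\infty$.
\item In case \textup{(B)}, $u\in L^r_tC^\alpha$ and $\rho\in C_tB^{-\delta}_{\infty,\infty}$ for all $\delta>0$. Moreover each $u(t)$ is a shear flow, and $(\rho,u)$ is smooth outside a closed set of times of Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

The matching uniqueness statements need less Sobolev regularity than the counterexamples have.

\begin{theorem}\label{thm:uniq}
Let $u$ be divergence-free and let $\rho$ be a weak solution with $\rho_0=0$. Then $\rho=0$ in each of the following cases.
\begin{itemize}
\item[(A)] $\rho\in L^1_tL^p$ with $1<p\le\infty$, and $u\in L^\infty_tC^\omega\cap L^1_tW^{1,q}$, where for some $\gamma>0$
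\[
\liminf_{h\to0}\frac{\omega(h)}{h|\log h|^\gamma}<\infty\qquad\text{and}\qquad q=4p'(\gamma+1).
\]
\item[(B)] $\rho\in L^s_tC^\beta$ and $u\in L^r_tC^\alpha\cap L^1_tW^{1,1}$, where $r,s,\alpha,\beta$ are as in Theorem \ref{thm:holder} and satisfy \eqref{eq:threshold}.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:modulus} and \ref{thm:holder}]
The uniqueness assertions follow from Theorem \ref{thm:uniq}. For the others, apply Theorem \ref{thm:flex} to $\widetilde\rho=\chi(t)\cos2\pi x_1$ with $0\ne\chi\in C^\infty_c((0,T))$ and $\ep<\|\widetilde\rho\|_{L^s_tY}$. The resulting solution is nonzero and vanishes near $t=0$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{thm:flex}(A) contains \cite[Theorem 1.4]{CL1}, and also covers $d=2$ and $p=1$.
\item By \cite{Huy,CS}, the solutions just constructed cannot lie in $L^\infty_tL^1$. Thus the negative regularity index in Theorem \ref{thm:flex}(5) cannot be replaced by a Lebesgue norm.
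\item Two finer questions are not settled here. We do not prove the uniqueness half of Theorem \ref{thm:modulus} for $p=1$, and for a single fixed $q$ we do not determine the best exponent $\gamma$ in Theorem \ref{thm:uniq}(A).
\end{enumerate}
\end{remark}

\subsection{Gaps and the iteration scheme}

Both the equation and the norm of $u$ in $L^1_tW^{1,q}$ are invariant under reparametrization of time. We therefore fix the order of events first and assign durations only at the end. An approximate solution is a finite chain of exact evolutions, separated by jumps of the density that we call gaps. The gaps take the place of the defect field of \cite{MS}.

To add a function $F$ to the density, we run a mixing flow, add the mixed copy of $F$, and run the flow backwards. This leaves a new gap, which is small in a negative norm, and we repeat. The idea of concentrating the density in time comes from \cite{CL1,CL2}, and that of nesting smaller copies of the problem in time from \cite{BCK}. The mixing is of the type introduced by Aizenman \cite{Aiz} and Depauw \cite{Dep}, and is performed by alternating shears as in \cite{DEIJ}.

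\subsection{Concentration before mixing}

Mixing alone keeps the density bounded, so its Sobolev cost must be infinite. We therefore first move each jump onto a thin set, where a velocity is cheap in $W^{1,q}$. The price is a larger amplitude. In case (A), the number of steps needed near scale $2^{-N}$ is only polynomial in $N$. A set of measure $N^{-\mu}$ is then thin enough, with $\mu\to\infty$ as slowly as we like, and the amplitude is $N^{C\mu}$. This is the origin of \eqref{eq:omega}. In case (B) we use a smooth variant, in which the amplitude at scale $b$ is $b^{-o(1)}$.

The uniqueness proofs start from commutator estimates as in \cite{DL,CET,CCFS}. In case (A) we average over scales and gain from the square function, an idea used by Bresch and Jabin \cite{BJ}. Since the density is not known to be bounded in time in any Lebesgue space, we combine these estimates with a bootstrap over frequencies.

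\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:pre} contains the notation, the passage from chains to solutions, and the commutator estimates.
\item Section \ref{sec:main} deduces Theorem \ref{thm:flex} from two main propositions.
\item Section \ref{sec:blocks} constructs the building blocks, and Sections \ref{sec:A} and \ref{sec:B} prove the two propositions.
\item Section \ref{sec:uniq} proves Theorem \ref{thm:uniq}.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{itemize}
\item $\TT^d=\RR^d/\ZZ^d$, $\|\cdot\|_m$ is the norm of $L^m(\TT^d)$, and $m'$ is the conjugate exponent. The space $L^s_tY$ consists of the measurable $f$ with $\|f(t)\|_Y\in L^s(0,T)$.
\item $\delta_yf=f(\cdot-y)-f$, $\Tr_j^hf=f(\cdot-he_j)$ and $D_j^hf=\Tr_j^hf-f$. A shear flow is a field $w(x_i)e_j$ with $i\ne j$.
\item $\|f\|_{C^\omega}=\|f\|_\infty+\sup_{y\ne0}\|\delta_yf\|_\infty/\omega(|y|)$. We write $\Omega(k)=2^k\omega(2^{-k})$, which is nondecreasing by concavity.
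\item For $0<\ell\le1$, $\|f\|_{k;\ell}=\max_{|\nu|\le k}\ell^{|\nu|}\|\p^\nu f\|_\infty$. Thus $\|f\|_{C^\beta}\lesssim\ell^{-\beta}\|f\|_{k;\ell}$ if $k\ge\beta$.
\item Dyadic cubes are half-open, and a \emph{grid} is a translate of the family of all dyadic cubes.
\item Fix a Schwartz function $\phi$ with $\widehat\phi=1$ for $|\xi|\le1$ and $\widehat\phi=0$ for $|\xi|\ge2$. Put $\phi_j=2^{jd}\phi(2^j\cdot)$, $S_jf=\phi_j*f$, $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. The norm of $B^{-\delta}_{\infty,\infty}$ is $\sup_j2^{-j\delta}\|\Delta_jf\|_\infty$.
\end{itemize}

\subsection{Chains and schemes}

A \emph{state} is a function in $L^\infty(\TT^d)$. Let $X^V_\sigma$ denote the flow of a smooth, autonomous, divergence-free field $V$. A \emph{move} is a pair $\mm=(f_\mm,V_\mm)$ of a state and such a field. It passes through the states
\[
f_\mm^\sigma=f_\mm\circ X^{V_\mm}_{-\sigma},\qquad0\le\sigma\le1,
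\]
and leads from $f_\mm$ to $f_\mm^1$. A \emph{gap} is a pair $\gp=(f^-,f^+)$ of states with the same mean. It leads from $f^-$ to $f^+$, and its \emph{defect} is
\[
|\gp|=\sup\Big\{\int_{\TT^d}(f^+-f^-)\varphi\,dx:\ \varphi\in C^\infty(\TT^d),\ \|\nabla\varphi\|_\infty\le1\Big\}.
\]

A \emph{chain} is a finite sequence of moves and gaps, each starting where the previous one ends. A \emph{scheme} from $f^-$ to $f^+$ is a sequence of chains $\mathcal C_n$ from $f^-$ to $f^+$ such that
\begin{itemize}
\item $\mathcal C_{n+1}$ is obtained from $\mathcal C_n$ by replacing each gap with a chain between the same two states;
\item $\sum_{\gp\in\mathcal C_n}|\gp|\to0$ as $n\to\infty$.
\end{itemize}
The moves of a scheme form a countable, linearly ordered set.

Suppose that we are given summable durations $T_\mm>0$. Put $T_*=\sum T_\mm$, $t_\mm=\sum_{\mm'<\mm}T_{\mm'}$ and $I_\mm=(t_\mm,t_\mm+T_\mm)$. These intervals are disjoint, so they cover $[0,T_*]$ up to a null set. Fix a smooth nondecreasing function $\zeta$ that equals $0$ near $0$ and $1$ near $1$. For $t\in I_\mm$ define
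\begin{equation}\label{eq:assemble}
\sigma(t)=\zeta\Big(\frac{t-t_\mm}{T_\mm}\Big),\qquad u(t)=\sigma'(t)V_\mm,\qquad\rho(t)=f_\mm^{\sigma(t)},
\end{equation}
and put $u=0$ at all other times. For any spatial norm $Z$,
\begin{equation}\label{eq:timenorms}
\|u\|_{L^r(I_\mm;Z)}\lesssim T_\mm^{-1/r'}\|V_\mm\|_Z,\qquad\sup_{I_\mm}\|\p_t^ku\|_Z\lesssim_kT_\mm^{-k-1}\|V_\mm\|_Z.
\end{equation}

\begin{lemma}\label{lem:assemble}
Suppose that $\sum_\mm\|f_\mm\|_\infty(T_\mm+\|V_\mm\|_\infty)<\infty$. Then $\rho,\rho u\in L^1_tL^\infty$, and for $t\in\bigcup I_\mm$
\begin{equation}\label{eq:integral}
\rho(t)=f^--\D\int_0^t\rho u\,dt'.
\end{equation}
At $t=T_*$ the right-hand side equals $f^+$. In particular $\rho$ is a weak solution with datum $f^-$, and \eqref{eq:integral} extends it to $[0,T_*]$ as a continuous curve of distributions.
\end{lemma}

\begin{proof}
Integrability is clear from \eqref{eq:assemble}. Let $\varphi\in C^\infty(\TT^d)$. On each $I_\mm$ we have $\frac d{dt}\int\rho\varphi=\int\rho u\cdot\nabla\varphi$. Fix $t\in I_\mm$, take $n$ so large that $\mm\in\mathcal C_n$, and let $U_n$ be the union of the intervals of the moves in $\mathcal C_n$. Summing over the part of $\mathcal C_n$ before $t$ gives
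\[
\Big|\int(\rho(t)-f^-)\varphi\,dx-\int_{(0,t)\cap U_n}\int\rho u\cdot\nabla\varphi\,dx\,dt'\Big|\le\|\nabla\varphi\|_\infty\sum_{\gp\in\mathcal C_n}|\gp|.
\]
Letting $n\to\infty$ proves \eqref{eq:integral}. Summing over the whole chain gives the value at $T_*$.
\end{proof}

\subsection{Commutator estimates}

For a bounded divergence-free field $u$ on $\TT^d$, put
\[
\mathcal R_jf=u\cdot\nabla S_jf-S_j\D(uf),\qquad\varpi_m(k)=\sup_y\frac{\|\delta_yu\|_m}{2^{-k}+|y|}.
\]
The quantity $\varpi_m(k)$ is nondecreasing in $k$, and
\begin{equation}\label{eq:varpi}
\varpi_q(k)\le\|\nabla u\|_q,\qquad\varpi_\infty(k)\lesssim2^{k(1-\alpha)}\|u\|_{C^\alpha},\qquad\varpi_\infty(k)\le\Omega(k)\|u\|_{C^\omega}.
\end{equation}

\begin{lemma}\label{lem:comm}
For $1\le m\le\infty$ and $i,j\ge0$,
\begin{align}
\|\mathcal R_jf\|_1&\le\int_{\RR^d}|\nabla\phi_j(y)|\,\|\delta_yu\,\delta_yf\|_1\,dy\lesssim\varpi_m(j)\|f\|_{m'},\label{eq:c1}\\
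\|\mathcal R_j\Delta_if\|_1&\lesssim2^{-|i-j|}\varpi_m(\max\{i,j\})\|\Delta_if\|_{m'},\label{eq:c2}\\
\|\mathcal R_j(f-S_if)\|_1&\lesssim2^{j-i}\varpi_m(i)\|f\|_{m'}\qquad\text{if }i\ge j+3.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
We have $\mathcal R_jf=-\int\nabla\phi_j(y)\cdot\delta_yu\,f(\cdot-y)\,dy$. Since $\int\nabla\phi_j(y)\cdot\delta_yu\,dy=\D S_ju=0$, we may replace $f(\cdot-y)$ by $\delta_yf$. This gives \eqref{eq:c1}. Bernstein's inequality $\|\delta_y\Delta_if\|_{m'}\lesssim2^i|y|\|\Delta_if\|_{m'}$ then gives \eqref{eq:c2} for $i\le j+2$.

If $i\ge j+3$ and $g$ has frequencies in $|\xi|\ge2^{i-1}$, then $S_j$ annihilates $g$ and $gS_{i-3}u$. Hence
\[
\|\mathcal R_jg\|_1=\|S_j\D((u-S_{i-3}u)g)\|_1\lesssim2^{j-i}\varpi_m(i)\|g\|_{m'}.
\]
This proves \eqref{eq:c3} and the rest of \eqref{eq:c2}.
\end{proof}

Now let $u\in L^1_tL^\infty$ and let $\rho$ be a weak solution with $\rho_0=0$. Then $S_j\rho=-\int_0^tS_j\D(\rho u)$ is a trigonometric polynomial with absolutely continuous coefficients, and $\p_tS_j\rho+u\cdot\nabla S_j\rho=\mathcal R_j\rho$. The chain rule and $\D u=0$ give
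\begin{equation}\label{eq:L1}
A_j:=\sup_t\|S_j\rho(t)\|_1\le\int_0^T\|\mathcal R_j\rho\|_1\,dt.
\end{equation}
If $\liminf_jA_j=0$, then $\rho=0$.

\section{The main propositions and proof of Theorem \ref{thm:flex}}\label{sec:main}

\begin{proposition}\label{prop:A}
Let $d\ge2$, let $\omega$ satisfy \eqref{eq:omega}, and let $f^\pm$ be states with the same mean. There are a scheme from $f^-$ to $f^+$ and durations $T_\mm>0$ such that, for all $q,s,k\in[1,\infty)$,
\begin{equation}\label{eq:propA}
\sum_\mm\Big(\|V_\mm\|_{W^{1,q}}+\|f_\mm\|_\infty\|V_\mm\|_\infty+T_\mm(1+\|f_\mm\|_\infty)^s+T_\mm^{-k}\|V_\mm\|_{C^\omega}\Big)<\infty.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:B}
Let $d\ge2$ and let $f^\pm$ be smooth states with the same mean. There are a scheme from $f^-$ to $f^+$, made of smooth states and shear flows, and scales $b_\mm\in(0,1]$ such that, for all $q<\infty$, $k\in\NN$ and $\delta>0$,
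\begin{gather}
\sum_\mm\big(\|V_\mm\|_{W^{1,q}}+b_\mm^\delta\big)<\infty,\label{eq:propB1}\\
\|V_\mm\|_{k;b_\mm}\le C_{k,\delta}b_\mm^{1-\delta},\qquad\sup_{0\le\sigma\le1}\|f_\mm^\sigma\|_{k;b_\mm}\le C_{k,\delta}b_\mm^{-\delta}.\label{eq:propB2}
\end{gather}
The constants may depend on $f^\pm$, but not on $\mm$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
\emph{Step 1: connecting two states.} Let $f^\pm$ be smooth with the same mean. We construct a solution on some interval $[0,T_*]$ that goes from $f^-$ to $f^+$, lies in $L^s_tY$, and has the regularity stated in (1), (4) and (5).

In case (A) this follows from Proposition \ref{prop:A}, Lemma \ref{lem:assemble} and \eqref{eq:timenorms}. Indeed, $u$ is a sum of smooth fields supported in the intervals $I_\mm$, and the sum converges absolutely in $C^k(\RR;C^\omega)$ for every $k$.

In case (B), choose $\kappa$ with $s\beta<\kappa<r'(1-\alpha)$. Apply Proposition \ref{prop:B} and put $T_\mm=b_\mm^\kappa$. The hypothesis of Lemma \ref{lem:assemble} holds, and $u\in L^1_tW^{1,q}$ by \eqref{eq:propB1}. For small $\delta$,
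\[
\|u\|_{L^r_tC^\alpha}\lesssim\sum_\mm b_\mm^{1-\alpha-\kappa/r'-\delta}<\infty,\qquad\|\rho\|_{L^s_tC^\beta}\lesssim\sum_\mm b_\mm^{\kappa/s-\beta-\delta}<\infty.
\]

The pair $(\rho,u)$ is smooth outside the closed set $\Sigma=[0,T_*]\setminus\bigcup I_\mm$. After removing finitely many $I_\mm$ from $[0,T_*]$, we are left with finitely many intervals or points that cover $\Sigma$. The length of each is the sum of the durations of the moves it contains. For $0<\delta\le1$, the sum of the $\delta$-th powers of these lengths is thus at most a tail of the convergent series $\sum T_\mm^\delta$. So $\Sigma$ has dimension zero.

For the Besov bound, fix $j\ge0$ and $t\in[0,T_*]$. Only finitely many moves have $b_\mm>2^{-j}$. Let $t'$ be the last time in $[0,t]$ that is $0$ or belongs to the closure of one of their intervals. Then $\|\rho(t')\|_\infty\lesssim2^{j\delta}$, and only moves with $b_\mm\le2^{-j}$ occur between $t'$ and $t$. By \eqref{eq:integral}, for small $\delta$,
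\[
\|\Delta_j\rho(t)\|_\infty\lesssim2^{j\delta}+2^j\sum_{b_\mm\le2^{-j}}b_\mm^{1-2\delta}\lesssim2^{3j\delta}.
\]
Each $\Delta_j\rho$ is continuous in time and $\delta$ is arbitrary, so $\rho\in C_tB^{-\delta}_{\infty,\infty}$ for all $\delta>0$.

\emph{Step 2: approximation.} Divide $[0,T]$ into $N$ equal closed intervals with endpoints $t_0,\dots,t_N$. Call an interval active if it is contained in $\supp_t\widetilde\rho$. Put $g_n=\widetilde\rho(t_n)$ if all intervals containing $t_n$ are active, and $g_n=0$ otherwise. If some interval is inactive, then $\widetilde\rho$ vanishes at some time in it. So all the $g_n$ have the same mean, and $\|g_n-\widetilde\rho(t_n)\|_Y\lesssim1/N$. For large $N$ we also have $g_0=\widetilde\rho(0)$ and $g_N=\widetilde\rho(T)$.

On inactive intervals put $\rho=0$ and $u=0$. In the middle of each active interval $[t_{n-1},t_n]$, insert the solution from $g_{n-1}$ to $g_n$ given by Step 1, rescaled to $\rho(t/\lambda)$ and $\lambda^{-1}u(t/\lambda)$. On the rest of that interval put $u=0$ and keep $\rho$ constant. The inserted densities have norm $O_N(\lambda^{1/s})$ in $L^s_tY$. Choosing first $N$ large and then $\lambda$ small gives (2). The other properties hold by construction.
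\end{proof}

\section{Building blocks}\label{sec:blocks}

The first two lemmas are used for Proposition \ref{prop:A}, and the third for Proposition \ref{prop:B}.

\subsection{Concentration}

Fix a grid, and integers $5\le m_0\le m_1\le\cdots$. Put $b_i=2^{-i-m_i}$. For a grid cube $Q$ of side $2^{-i}$, let $Q^*$ be the cube of side $b_i$ at its lowest corner. Define
\[
\Pi_if=\sum_Qb_i^{-d}\Big(\int_Qf\Big)\one_{Q^*}.
\]
Then $\|\Pi_if\|_\infty\le2^{dm_i}\|f\|_\infty$, and $f-\Pi_if$ has zero mean on each $Q$.

\begin{lemma}\label{lem:conc}
Let $b=b_{i+1}$. Then $\Pi_{i+1}f-\Pi_if=\sum_{j=1}^dD_j^bG_j$, where each $G_j$ is constant on the grid cubes of side $b$ and $\|G_j\|_\infty\lesssim2^{dm_{i+1}}\|f\|_\infty$. The $20db$-neighbourhood of $\bigcup_j\supp G_j$ has measure $\lesssim2^{-m_i}$. The implicit constants depend only on $d$.
\end{lemma}

\begin{proof}
We may assume that the grid is the standard one. The function $F=\Pi_{i+1}f-\Pi_if$ takes a constant value $F(c)$ on each cube $c$ of side $b$. It has zero mean on each cube $Q$ of side $2^{-i}$. Hence
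\[
F\one_Q=\sum_{c\subset Q}F(c)(\one_c-\one_{c_0}),
\]
where $c_0$ is the cube at the lowest corner of $Q$. Join $c_0$ to $c$ by a path of adjacent cubes, increasing first $x_1$, then $x_2$, and so on. This writes $\one_c-\one_{c_0}$ as a sum of terms $D_j^b\one_{c'}$ over distinct cubes $c'\subset Q$. Collecting terms defines $G_j$, and on $Q$
\[
|G_j|\le b^{-d}\int_Q|F|\le2(2^{-i}/b)^d\|f\|_\infty.
\]
If $F(c)\ne0$, then all coordinates of the points of $c$ are within $b_i$ of $2^{-i-1}\ZZ$. Along the path this remains true of all but one coordinate. So the neighbourhood in question has measure $\lesssim(2^ib_i)^{d-1}\le2^{-m_i}$.
\end{proof}

\subsection{Mixing a dipole at polynomial cost}

\begin{lemma}\label{lem:mix}
Let $n\ge1$ and $L=2n+3$. There is a partition of $[0,1)^d$ into Borel sets $E_1,\dots,E_{2L}$ with the following property. For each $l$ there are a grid in $\RR^d$ and $4n$ divergence-free fields in $C_c^\infty((-8,9)^d)$, with $C^1$ norms $\lesssim n$, such that the composition $Z_l$ of their time-one maps satisfies
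\[
Z_l(x)\text{ and }Z_l(x+e_1)\text{ lie in the same grid cube of side }2^{1-n},\qquad\text{for all }x\in E_l.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: discontinuous shears.} Let $\pa(t)\in\{0,1\}$ be the parity of $\lfloor t\rfloor$. For even $k\ge0$ put
\[
H_k(y)=y+2^{-k}\pa(2^{k+1}y_2)e_1,\qquad U_k(y)=y+2^{-k-1}\pa(2^ky_1)e_2,\qquad Y_k=U_k^{-1}\circ H_k^{-1}\circ U_k\circ H_k.
\]
Call $\{y,y+2^{-k}e_1\}$ a $k$-pair if $\pa(2^ky_1)=0$. For odd $k$ make the same definitions with the first two coordinates exchanged.

We claim that $Y_k$ maps $k$-pairs to $(k+1)$-pairs. Let $k$ be even, and label cells by $(\lfloor2^ky_1\rfloor,\lfloor2^{k+1}y_2\rfloor)$. The four shears translate cells, and they commute with shifts of the labels by $2\ZZ^2$. The cell $(0,0)$ is fixed, and the other three cells of its block move as follows:
\begin{align*}
(1,0)&\mapsto(1,0)\mapsto(1,1)\mapsto(0,1)\mapsto(0,1),\\
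(0,1)&\mapsto(1,1)\mapsto(1,2)\mapsto(1,2)\mapsto(1,1),\\
(1,1)&\mapsto(2,1)\mapsto(2,1)\mapsto(1,1)\mapsto(1,0).
\end{align*}
So each row of the block is mapped onto a column, which proves the claim. Thus $Y_{n-1}\circ\dots\circ Y_0$ maps $0$-pairs to $n$-pairs, and every $n$-pair lies in one dyadic cube of side $2^{1-n}$. Each point travels a total distance of at most $6$.

\emph{Step 2: smoothing.} Replace $\pa$ by a smooth function with values in $[0,1]$ and derivative $O(L)$, which agrees with $\pa(t)$ when $\dist(t,\ZZ)\ge\frac1{2L}$. Each of the $4n$ shears becomes the time-one map of a shear flow with $C^1$ norm $O(L)$. Call $y$ good if
\[
\dist(2^ky_a,\ZZ)\ge\tfrac1{2L}\qquad\text{for }0\le k\le n,\ a=1,2.
\]
For even $k$, the map $Y_k$ evaluates $\pa$ only at $2^ky_1$ and $2^{k+1}y_2$. All the shears in $Y_0,\dots,Y_k$ change these two numbers by integers. The same holds for odd $k$ with the coordinates exchanged. Hence smoothing does not alter the orbit of a good point.

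\emph{Step 3: choice of the grid.} Consider the $2L$ points $z=(\lambda/L+\epsilon,\lambda/L,0,\dots,0)$ with integers $0\le\lambda<L$ and $\epsilon\in\{0,1\}$. Since $L$ is odd, for each $k$ the numbers $2^k\lambda/L$ are $1/L$-separated modulo $1$. For given $x$, each of the $2n+2$ conditions for $x-z$ to be good therefore excludes at most one $\lambda$. So some $\lambda$ remains, and we can choose $\epsilon$ with $\pa(x_1-z_1)=0$. Then $\{x-z,x+e_1-z\}$ is a $0$-pair of good points. Assigning to $x$ the first such $z$ defines the partition. For the corresponding set $E_l$, we use the grid and the shear flows translated by $z$.

\emph{Step 4: localization.} Each shear flow has the form $(\p_2\psi,-\p_1\psi,0,\dots,0)$ with $\|\psi\|_{C^2([-8,9]^d)}\lesssim L$. Multiply $\psi$ by a fixed cutoff in $C_c^\infty((-8,9)^d)$ that equals $1$ near $[-6,8]^d$. This does not change the orbits of $x$ and $x+e_1$ for $x\in E_l$.
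\end{proof}

\subsection{A smooth step}

A \emph{difference gap} of direction $j\in\{1,2\}$ and scale $\ell\in\{1,\frac12,\frac14,\dots\}$ is a gap $(f,f+D_j^\eta B)$ with $f,B$ smooth and $0<\eta\le\ell$. Its defect is at most $\ell\|B\|_\infty$. Define its \emph{sizes} and \emph{widths} by
\[
\mathsf A_k=\|f\|_{k;\ell}+\|B\|_{k;\ell},\qquad W_a=|N_\ell(\pi_a\supp B)|\quad(a=1,2).
\]
Here $\pi_a$ is the projection on the coordinate $x_a$, and $N_\ell$ denotes the $\ell$-neighbourhood in $\TT$. We will use that $|N_{2\ell}(E)|\le2|N_\ell(E)|$ for $E\subset\TT$. The next lemma is stated for direction $1$; direction $2$ is symmetric.

\begin{lemma}\label{lem:step}
Let $J\ge8$ and $P,K\ge1$ be powers of $2$ with $PK\ge2J$, and put $b=\ell/(PK)$. A difference gap of direction $1$ and scale $\ell$ can be replaced by a chain
\[
\text{move},\quad\gp_1,\quad\text{move},\quad\gp_2,\quad\gp_3,
\]
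where the $\gp_l$ are difference gaps of direction $2$ and scale $b$. With constants $C_k$ depending only on $k$ and $d$:
\begin{enumerate}
\item The moves use shear flows $\mp V$ with $\|V\|_{k;b}\le C_kKb$ and $|\supp V|\le4W_2/J$. Their states satisfy $\|f_\mm^\sigma\|_{k;b}\le C_kJP\mathsf A_k$.
\item $\gp_1$ and $\gp_2$ have sizes at most $C_kJP\mathsf A_k$, and widths at most $2W_1$ and $6W_2/J$.
\item $\gp_3$ has sizes at most $C_kJ\mathsf A_k$, and widths at most $2W_1$ and $W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty((-1,1))$ with $\sum_{n\in\ZZ}\chi(\cdot-n)=1$. For $n\in\ZZ/b^{-1}\ZZ$ put $B_n=\chi(x_2/b-n)B$, with the cutoff extended periodically. Since $J$ divides $1/b$, the residue $\bar n\in\{0,\dots,J-1\}$ of $n$ modulo $J$ is well defined. Put $h=\eta/P$, so that $h\le Kb\le\ell$, and define
\[
\bar B=\sum_n\Tr_2^{-\bar nb}B_n,\qquad H=\sum_n\sum_{\iota=1}^{\bar n}\Tr_2^{-\iota b}B_n,\qquad G=\sum_{\iota=0}^{P-1}\Tr_1^{\iota h}\bar B.
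\]
Telescoping gives
\begin{equation}\label{eq:tele}
B-\bar B=D_2^bH,\qquad D_1^\eta\bar B=D_1^hG.
\end{equation}
At most $2J$ terms of $\bar B$ or of $H$ overlap at any point. Hence
\begin{equation}\label{eq:sizes}
\|\bar B\|_{k;b}+\|H\|_{k;b}\le C_kJ\mathsf A_k,\qquad\|G\|_{k;b}\le C_kJP\mathsf A_k.
\end{equation}

Let $\mathcal A$ be the set of multiples $n$ of $J$ such that one of $B_n,\dots,B_{n+J-1}$ is nonzero. Then $\pi_2\supp G\subset b(\mathcal A+[-1,1])$. The intervals $b[n,n+J)$ with $n\in\mathcal A$ are disjoint. They lie in $N_\ell(\pi_2\supp B)$, because $(J+1)b<\ell$. So
\begin{equation}\label{eq:count}
b\,\#\mathcal A\le W_2/J.
\end{equation}
Take $\psi\in C_c^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and put
\[
w(x_2)=\sum_{n\in\mathcal A}\psi(x_2/b-n),\qquad V=hw(x_2)e_1,\qquad G'=\Tr_2^{3b}G.
\]
The bounds on $V$ follow from $h\le Kb$ and \eqref{eq:count}. Its flow is $X_\sigma(x)=x+\sigma hw(x_2)e_1$. We have $w=1$ on $\supp G$, and $w=0$ on $\supp G'$ since $J\ge8$. Therefore
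\[
G\circ X_{-\sigma}=\Tr_1^{\sigma h}G,\qquad G'\circ X_{-\sigma}=G'.
\]
By \eqref{eq:tele}, the following is a chain:
\begin{multline*}
f\xrightarrow{\ -V\ }f\circ X_1\xrightarrow{\ \gp_1\ }f\circ X_1+G-G'\xrightarrow{\ V\ }f+\Tr_1^hG-G'\\
\xrightarrow{\ \gp_2\ }f+D_1^\eta\bar B\xrightarrow{\ \gp_3\ }f+D_1^\eta B.
\end{multline*}
With $\widetilde G=G+\Tr_2^bG+\Tr_2^{2b}G$, the three jumps are $D_2^b(-\widetilde G)$, $D_2^b\widetilde G$ and $D_2^b(D_1^\eta H)$.

For $|\sigma|\le1$, the derivatives of $X_\sigma$ of order $n\ge1$ are $O_n(\ell b^{-n})$. The chain rule thus gives $\|f\circ X_\sigma\|_{k;b}\le C_k\|f\|_{k;\ell}$. Together with \eqref{eq:sizes}, this proves all the bounds on states and sizes. Note that $\gp_3$ does not involve $G$.

Finally, $\pi_1\supp\widetilde G$ and $\pi_1\supp D_1^\eta H$ lie within distance $\ell$ of $\pi_1\supp B$. Also $\pi_2\supp\widetilde G\subset b(\mathcal A+[-1,3])$, and $\pi_2\supp D_1^\eta H$ lies within distance $Jb$ of $\pi_2\supp B$. With \eqref{eq:count}, this gives the bounds on the widths.
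\end{proof}

\section{Proof of Proposition \ref{prop:A}: the scheme for a given modulus}\label{sec:A}

\subsection{Defining the parameters}

By \eqref{eq:omega}, $\log\Omega(i)/\log(i+2)\to\infty$. So we can choose $\mu_i\to\infty$ with $1\le\mu_i\le\mu_{i+1}\le2\mu_i$ such that $\Lambda_i=(i+2)^{\mu_i}$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda_i^{\mu_i^2}\lesssim\Omega(i)\lesssim2^i.
\end{equation}
The sequence $\Lambda_i$ grows faster than any power of $i$. Put
\[
m_i=5+\lceil\log_2\Lambda_i\rceil,\qquad n_i=(i+2)^2.
\]
A gap of \emph{index} $i$ is one of the form $(g+\Pi_if,\,g+f)$, where $\Pi_i$ refers to some grid. Its \emph{amplitude} is $\max\{\|g\|_\infty,\|f\|_\infty\}$, and its defect is $\lesssim2^{-i}\|f\|_\infty$. The given gap $(f^-,f^+)$ has index $0$, because $\Pi_0(f^+-f^-)=0$. It forms the chain $\mathcal C_1$.

\subsection{Replacing a gap}

Consider a gap of index $i$ and amplitude $a$. Put $b=b_{i+1}$ and $n=n_i$, and take $G_j$ from Lemma \ref{lem:conc}. Divide the grid cubes $c$ of side $b$ into $32^d$ classes according to their position modulo $32b$. Apply Lemma \ref{lem:mix} with $e_j$ in place of $e_1$, and let $E_{l,c}\subset c$ be the rescaled copy of $E_l$. Then $\Pi_{i+1}f-\Pi_if$ is the sum of the $O(n)$ functions
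\[
F=\sum_{c\text{ in one class}}G_j(c)\,D_j^b\one_{E_{l,c}},
\]
one for each $j$, each class and each $l$. The sum of their absolute values is at most $2\sum_j\|G_j\|_\infty$.

Fix one such $F$. For each of the $4n$ fields $v$ of Lemma \ref{lem:mix}, put
\[
V=\sum_cb\,v\Big(\frac{x-x_c}b\Big).
\]
The sum is over the cubes of the class with $G_j(c)\ne0$, and $x_c$ is the lowest corner of $c$. The terms have disjoint supports, so
\begin{equation}\label{eq:V}
\|V\|_\infty\lesssim n2^{-i},\qquad\|\nabla V\|_\infty\lesssim n,\qquad|\supp V|\lesssim\Lambda_i^{-1}.
\end{equation}
Let $Z$ be the composition of the time-one maps of these fields. It preserves measure. The rescaled grids from Lemma \ref{lem:mix} have the same cubes of side $2^{1-n}b$ for all $c$ in the class, and for $x\in E_{l,c}$ the points $Z(x)$ and $Z(x+be_j)$ lie in the same such cube. Hence $F\circ Z^{-1}$ has zero mean on all cubes of side
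\[
2^{1-n}b=2^{-i^*},\qquad i^*=n_i+i+m_{i+1}\ge(i+2)^2,
\]
of one grid. For that grid, $\Pi_{i^*}(F\circ Z^{-1})=0$.

We can now pass from any state $g_1$ to $g_1+F$ in three stages:
\begin{itemize}
\item $4n$ moves lead to $g_1\circ Z^{-1}$;
\item a gap of index $i^*$ leads to $(g_1+F)\circ Z^{-1}$;
\item $4n$ moves, with the opposite fields in reverse order, lead to $g_1+F$.
\end{itemize}
Doing this for each $F$ in turn takes us from $g+\Pi_if$ to $g+\Pi_{i+1}f$. We end the chain with the gap $(g+\Pi_{i+1}f,\,g+f)$, which has index $i+1$ and amplitude $a$.

This chain has $O(n_i^2)$ moves and $O(n_i)$ gaps of index $i^*$. The sup norms of its states and the amplitudes of its gaps are at most
\begin{equation}\label{eq:growth}
C2^{dm_{i+1}}a\le\Lambda_i^{C_0}a,
\end{equation}
where $C_0$ depends only on $d$. Replacing every gap in this way defines the chains $\mathcal C_2,\mathcal C_3,\dots$.

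\subsection{Estimates}

Let $\nu(i)$ be the total number of gaps of index $i$ in all the chains. Each of them is reached, by repeatedly passing to the last gap of a replacing chain, either from the initial gap or from a gap of index $i_1^*\le i$ created when a gap of index $i_1$ was replaced. Hence
\[
\nu(i)\le1+C\sum_{(i_1+2)^2\le i}(i_1+2)^2\nu(i_1).
\]
If $\nu(i_1)\le C'(i_1+2)^4$ for all $i_1<i$, the right-hand side is at most $1+CC'i^{7/2}$. By induction, with $C'$ large, $\nu(i)\lesssim(i+2)^4$.

Along a line of descent the amplitude changes only when the index jumps from some $i_1$ to $i_1^*$, and then it grows by a factor of at most $\Lambda_{i_1}^{C_0}$. Since $\Lambda_{i_1}\le\Lambda_i^{1/2}$ whenever $i\ge i_1^*$, a gap of index $i$ has amplitude
\[
a\lesssim\Lambda_i^{C_0(1/2+1/4+\cdots)}=\Lambda_i^{C_0}.
\]
The gaps of $\mathcal C_N$ have index at least $N-1$. By \eqref{eq:Lambda}, their total defect is
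\[
\lesssim\sum_{i\ge N-1}(i+2)^42^{-i}\Lambda_i^{C_0}\longrightarrow0.
\]
So we have constructed a scheme.

There are $O((i+2)^8)$ moves that arise from replacing gaps of index $i$. Give each of them the duration $T_\mm=\Lambda_i^{-\mu_i}$. By \eqref{eq:growth}, $\|f_\mm\|_\infty\lesssim\Lambda_i^{2C_0}$. By \eqref{eq:V} and the concavity of $\omega$,
\[
\|\delta_yV_\mm\|_\infty\lesssim n_i\min\{|y|,2^{-i}\}\le n_i\,\omega(|y|)/\Omega(i).
\]
Using \eqref{eq:Lambda}, the four terms in \eqref{eq:propA} are bounded by constant multiples of
\[
n_i\Lambda_i^{-1/q},\qquad n_i\Lambda_i^{2C_0-\mu_i^2},\qquad\Lambda_i^{2C_0s-\mu_i},\qquad n_i\Lambda_i^{k\mu_i-\mu_i^2}.
\]
Each of these decays faster than any power of $i$. This proves \eqref{eq:propA}.\qed

\section{Proof of Proposition \ref{prop:B}: the smooth scheme}\label{sec:B}

\subsection{Reduction to a difference gap}

Let $\eta=\sqrt2-1$. Then $|e^{-2\pi i\xi\eta}-1|\gtrsim1/|\xi|$ for integers $\xi\ne0$. Assign each nonzero frequency of $f^+-f^-$ to the first coordinate $j$ in which it does not vanish, and divide by the symbol of $D_j^\eta$. This gives
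\[
f^+-f^-=\sum_{j=1}^dD_j^\eta B_j
\]
with smooth $B_j$. Schemes can be concatenated and coordinates permuted. So it suffices to treat one difference gap of direction $1$ and scale $1$, which we call generation $1$.

\subsection{Defining the parameters}

Put
\[
M_n=\lceil n^{1/3}\rceil,\qquad\Gamma_n=2^{nM_n}.
\]
Each gap carries two counters $c_1,c_2$, which record how much it has been concentrated in $x_1$ and in $x_2$. Initially $c_1=c_2=1$. Given a gap of generation $n$, let $i\in\{1,2\}$ be the coordinate that is not its direction. Apply Lemma \ref{lem:step} with
\[
J=8\Gamma_n/c_i,\qquad P=J^{M_n},\qquad K=2^n.
\]
The three new gaps have generation $n+1$. For $\gp_1$ and $\gp_2$ we change $c_i$ to $\Gamma_n$. All other counters are inherited. Both moves receive the scale $b_\mm=b$ of the lemma.

The counters of a gap of generation $n$ are powers of $2$ not exceeding $\Gamma_n$, so the parameters are admissible. By Lemma \ref{lem:step} and induction, a gap of generation $n$ has widths $W_a\le2^n/c_a$. Its moves therefore satisfy $|\supp V|\le2^n/\Gamma_n$.

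\subsection{Estimates}

There are $3^{n-1}$ gaps of generation $n$. Since $M_n\to\infty$,
\[
\sum_\mm\|V_\mm\|_{W^{1,q}}\lesssim\sum_n3^n2^n(2^n/\Gamma_n)^{1/q}<\infty.
\]

Fix a gap of generation $n$. Let $J_l,P_l,K_l$ be the parameters of its ancestor of generation $l\le n$, the last ancestor being the gap itself. Its moves have scale
\begin{equation}\label{eq:b}
b=\prod_{l\le n}(P_lK_l)^{-1}\le2^{-n^2/2}.
\end{equation}
Thus $\sum b_\mm^\delta<\infty$, which completes \eqref{eq:propB1}. Also $K_n\lesssim_\delta b^{-\delta}$, which gives the first bound in \eqref{eq:propB2}.

Let $\mathcal I$ be the set of $l<n$ for which the ancestor of generation $l+1$ is the third gap $\gp_3$ produced by the ancestor of generation $l$. By Lemma \ref{lem:step}, the norms $\|f_\mm^\sigma\|_{k;b}$ of the two moves, and the sizes of the three new gaps, are
\begin{equation}\label{eq:product}
\lesssim_k C_k^n\prod_{l\in\mathcal I}J_l\prod_{l\le n,\ l\notin\mathcal I}J_lP_l.
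\end{equation}

Continue the line of descent to $\gp_1$. Each step $l\notin\mathcal I$ multiplies one counter by $J_l/8$, and both counters remain at most $\Gamma_n$. Hence $\prod_{l\notin\mathcal I}J_l\le8^n\Gamma_n^2$, and
\[
\prod_{l\notin\mathcal I}J_lP_l\le(8^n\Gamma_n^2)^{M_n+1}\le2^{Cn^{5/3}}.
\]
For the other product, $J_l\le P_l^\delta$ as soon as $M_l\ge1/\delta$. For the finitely many remaining $l$ we have $J_l\le8\Gamma_l$. So $\prod_{l\in\mathcal I}J_l\lesssim_\delta b^{-\delta}$.

By \eqref{eq:b}, we also have $C_k^n2^{Cn^{5/3}}\lesssim_{k,\delta}b^{-\delta}$. Thus \eqref{eq:product} is $\lesssim_{k,\delta}b^{-2\delta}$ for every $\delta>0$, which proves \eqref{eq:propB2}. It also shows that each new gap has defect $\lesssim b^{1/2}$. The total defect in generation $n+1$ is therefore $\lesssim3^n2^{-n^2/4}$, which tends to zero.\qed

\section{Proof of Theorem \ref{thm:uniq}: uniqueness}\label{sec:uniq}

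We use the quantities $A_j$ from \eqref{eq:L1}. Constants may depend on the norms of $u$ and $\rho$.

\subsection{Case (A): logarithmic moduli}

By \eqref{eq:L1}, \eqref{eq:c1} and \eqref{eq:varpi}, we have the a priori bound
\begin{equation}\label{eq:apriori}
A_N\lesssim\Omega(N).
\end{equation}
Let $N\ge3$. Since $S_N=S_NS_j$ for $j>N$, averaging \eqref{eq:L1} gives
\[
A_N\lesssim\int_0^T\frac1N\sum_{j=N+1}^{2N}\|\mathcal R_j\rho\|_1\,dt.
\]
By \eqref{eq:c3}, the contribution of $\rho-S_{3N}\rho$ is $\lesssim2^{-N}\Omega(4N)$. For $S_{3N}\rho$ we distinguish two sets of times, using the level $\lambda=N^{\gamma+1}$.

The set of times where $\|\rho(t)\|_p>\lambda$ has measure $\lesssim1/\lambda$. By \eqref{eq:c1} with $m=\infty$, it contributes $\lesssim\lambda^{-1}\Omega(4N)A_{4N}$.

At the other times put $f=S_{4N}\rho(t)$, so that $S_{3N}\rho=\sum_{i\le3N}\Delta_if$. Since $1<q'\le2$, the Littlewood--Paley theorem and Minkowski's inequality give $\sum_i\|\Delta_if\|_{q'}^2\lesssim\|f\|_{q'}^2$. By \eqref{eq:c2} with $m=q$ and the Cauchy--Schwarz inequality,
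\[
\frac1N\sum_{j=N+1}^{2N}\|\mathcal R_jS_{3N}\rho\|_1\lesssim\frac{\|\nabla u\|_q}N\sum_{i\le3N}\|\Delta_if\|_{q'}\lesssim N^{-1/2}\|\nabla u\|_q\|f\|_{q'}.
\]
Moreover, by the choice of $q$,
\[
\|f\|_{q'}\le\|f\|_1^{1-p'/q}\|f\|_p^{p'/q}\lesssim(1+A_{4N})\lambda^{p'/q}=(1+A_{4N})N^{1/4}.
\]
Altogether,
\begin{equation}\label{eq:recursion}
A_N\lesssim\big(N^{-1/4}+N^{-\gamma-1}\Omega(4N)\big)(1+A_{4N}).
\end{equation}

Fix an integer $k>4\gamma$. The hypothesis on $\omega$ and the monotonicity of $\omega(h)/h$ give arbitrarily large $N$ with $\Omega(4^kN)\lesssim_kN^\gamma$. For such $N$, apply \eqref{eq:recursion} at $N,4N,\dots,4^{k-1}N$, and then \eqref{eq:apriori} at $4^kN$. This yields
\[
A_N\lesssim_kN^{-1/4}+N^{\gamma-k/4}.
\]
So $\liminf A_N=0$, and $\rho=0$.\qed

\subsection{Case (B): H\"older classes}

Condition \eqref{eq:threshold} forces $r'<\infty$. Put $\vartheta=s/r'>0$. Decreasing $\beta$ if necessary, we may assume that $\vartheta\beta=1-\alpha$. Write
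\[
g(t)=\|u(t)\|_{C^\alpha},\qquad a(t)=\|\rho(t)\|_{C^\beta}.
\]
By H\"older's inequality, $ga^\vartheta\in L^1(0,T)$.

For almost every $t$, the density $\rho(t)$ is H\"older continuous and $u(t)\in W^{1,1}$. So $\|\mathcal R_j\rho(t)\|_1\to0$ by the first inequality in \eqref{eq:c1}. By \eqref{eq:L1} and dominated convergence, it suffices to prove
\begin{equation}\label{eq:dominate}
\|\mathcal R_j\rho\|_1\lesssim\|\nabla u\|_1+ga^\vartheta\qquad\text{uniformly in }j.
\end{equation}

\emph{The range $\vartheta\ge1$.} Here $\beta\le1$, and $\|\delta_y\rho\|_\infty\lesssim a|y|^\beta$. If $a|y|^\beta\le1$, then $\|\delta_yu\,\delta_y\rho\|_1\lesssim|y|\|\nabla u\|_1$. Otherwise
\[
\|\delta_yu\,\delta_y\rho\|_1\lesssim g|y|^\alpha(a|y|^\beta)^\vartheta=ga^\vartheta|y|.
\]
So \eqref{eq:dominate} follows from \eqref{eq:c1}.

\emph{The range $\vartheta<1$.} Put $\bar A_j=\max_{i\le j}A_i$. Since $\rho u\in L^1_{t,x}$, we have $\bar A_j\lesssim2^j$. Also
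\[
\|\Delta_i\rho(t)\|_1\lesssim\min\{\bar A_i,\,a2^{-i\beta}\}.
\]
Apply \eqref{eq:c2} with $m=\infty$, recalling that $\varpi_\infty(k)\lesssim g2^{k\vartheta\beta}$ and $\vartheta\beta\le1$. We get
\begin{align}
\|\mathcal R_j\rho\|_1&\lesssim g\sum_{i\le j}2^{i\vartheta\beta}\min\{\bar A_j,a2^{-i\beta}\}+g\sum_{i>j}2^{j-i}2^{i\vartheta\beta}\bar A_i^{1-\vartheta}(a2^{-i\beta})^\vartheta\notag\\
&\lesssim ga^\vartheta\sum_{n\ge0}2^{-n}\bar A_{j+n}^{1-\vartheta}.\label{eq:boot}
\end{align}
The first sum was estimated by splitting it where the two entries of the minimum agree, which gives two geometric series because $0<\vartheta\beta<\beta$. The right-hand side of \eqref{eq:boot} is nondecreasing in $j$, so \eqref{eq:L1} gives
\[
\bar A_j\lesssim\sum_{n\ge0}2^{-n}\bar A_{j+n}^{1-\vartheta}.
\]

Let $\Theta(\sigma)=\sup_j2^{-\sigma j}\bar A_j$, so that $\Theta(1)<\infty$. The last inequality implies
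\[
\Theta((1-\vartheta)\sigma)\le C\,\Theta(\sigma)^{1-\vartheta}\qquad\text{for }0<\sigma\le1,
\]
with $C$ independent of $\sigma$. By induction, $\Theta((1-\vartheta)^n)\le\max\{\Theta(1),C^{1/\vartheta}\}$ for all $n$. Letting $n\to\infty$ shows that $\sup_j\bar A_j<\infty$. Now \eqref{eq:boot} gives \eqref{eq:dominate}.\qed

\end{document}
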